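\documentclass[12pt, reqno, oneside]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\bcM}{\overline{\mathcal{M}}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bZ}{\mathbf{Z}}
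\newcommand{\bM}{\mathbf{M}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bG}{\boldsymbol{\Gamma}}
\newcommand{\Ran}{\mathrm{Ran}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\Vect}{\mathrm{Vect}}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\IndCoh}{IndCoh}
\DeclareMathOperator{\Shv}{Shv}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}
\newcommand{\fcolim}{\mathop{\textup{``colim''}}}

\title{Smoothing of nodes in chiral homology: Formal annuli and sewing formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Nafcha's gluing formula for the chiral homology of a universal factorization algebra from nodal curves to their smoothings, with no finiteness or semisimplicity assumption. Integration over a semigroup of formal annuli gives associative algebras $Z_N$, and the chiral homology of the $N$-th order smoothing is a Hochschild complex of $Z_N$. The nodal formula is the case $N=0$. A refinement computes chiral homology over all of $\Spec k[[q]]$, including the smooth fiber. We also show that chiral homology need not be formally constant along a smoothing.
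\end{abstract}

\maketitle
\pagestyle{plain}

\tableofcontents

\section{Introduction}

\subsection{Motivation and main results}

Chiral homology~\cite{BD} is a derived version of the space of coinvariants of a vertex algebra on an algebraic curve. For a rational $C_2$-cofinite vertex operator algebra, coinvariants are computed in two steps~\cite{TUY,DGT}. The first, \emph{gluing}, expresses the coinvariants of a nodal curve through its normalization. The second, \emph{sewing}, carries the answer to the smooth curves nearby.

Nafcha~\cite{N1} carried out the first step for the chiral homology of an arbitrary universal factorization algebra $\cA$. That paper constructs a sheaf $\int_{g,n}\cA$ on $\bcM_{g,n}$ and a non-unital algebra $\fZ^0_\cA$, and proves
\begin{equation}\label{eq:gluing}
\int^+_{X\cup_{x\sim y}Y}\cA\ \simeq\ \int^+_{X\setminus\{x\}}\cA\ \underset{\fZ^0_\cA}{\otimes}\ \int^+_{Y\setminus\{y\}}\cA ,
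\end{equation}
together with a Hochschild formula for a non-separating node. The superscript $+$ is our notation. It means that the empty configuration is allowed, which adds a free summand of rank one. We allow it because a configuration on $X\cup Y$ may lie entirely on one side of the node.

The second step is left open in~\cite[Section~1.1]{N1} and~\cite[Section~1]{N2}. The proposal there is to trivialize a certain deformation $\tilde\fZ_\cA$ of the bimodule attached to a node. We show instead that $\tilde\fZ_\cA$ is itself an associative algebra, and that tensoring over this algebra performs the sewing.

\begin{definition}
(Definition~\ref{def:ann}, Definition~\ref{def:Z}) A non-empty \emph{formal annulus of order $N$} is a rational chain with a stable configuration of points and with tangent vectors at its two ends whose $(N+1)$-st powers vanish. Formal annuli form a semigroup under sewing. Let $Z_N$ be the algebra obtained by integrating $\cA$ over this semigroup. As a complex,
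\[
Z_N=\bigoplus_{a=0}^N k\,e_a\ \oplus\bigoplus_{a,b=0}^N\Gamma_c\bigl(\bcM_{0,2,\Ran},\ \cA\otimes T_0^{a}\otimes T_\infty^{b}\bigr),
\]
where $T_0,T_\infty$ are the tangent lines at the ends, and the idempotents $e_a$ come from annuli without points.
\end{definition}

Thus $Z_0$ is the unitalization of $\fZ_\cA^0$, and $Z_\infty$ is $\tilde\fZ_\cA$ with the $e_a$ adjoined. In the same way, a stable curve $X$ with formal coordinates at some marked points gives a complex $M_N(X)$, with an action of $Z_N$ at each of these points. The complex $M_0(X)$ is the chiral homology of the punctured curve.

Let $x,y$ be two such points, with coordinates $z,w$. Sewing by the rule $zw=q$ gives a curve over $k[[q]]$, whose chiral homology is a complex of $k[[q]]$-modules. Our first result computes this complex to every order in $q$.

\begin{theorem}\label{thm:A}
(Theorem~\ref{thm:sewing}) Let $\cA$ be any universal factorization algebra and let $N\geq0$. There are canonical $k[q]$-linear isomorphisms as follows.
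\begin{enumerate}
\item If $X\#_qY$ is sewn from stable curves $(X,x)$ and $(Y,y)$, then
\[
\Bigl(\int^+_{X\#_qY}\cA\Bigr)\underset{k[[q]]}{\otimes}k[q]/q^{N+1}\ \simeq\ M_N(X)\underset{Z_N}{\otimes}M_N(Y).
\]
\item If $X_q$ is obtained by self-sewing from a stable curve $(X,x,y)$, then
\[
\Bigl(\int^+_{X_q}\cA\Bigr)\underset{k[[q]]}{\otimes}k[q]/q^{N+1}\ \simeq\ \HH\bigl(Z_N,M_N(X)\bigr).
\]
\end{enumerate}
The corresponding formulas hold in families, for any number of nodes, and on the full formal neighborhood $N=\infty$.
\end{theorem}

The case $N=0$ is the main theorem of~\cite{N1}.

Theorem~\ref{thm:A} does not yet reach a smooth curve. Chiral homology is in general not coherent, and a non-coherent complex of $k[[q]]$-modules is not determined by its completion. To recover what is lost, we write $\cA$ as the filtered colimit of the compact sheaves mapping to it, and integrate each of these separately. This lifts $Z_\infty$ and $M_\infty(X)$ canonically to an algebra $\bZ$ and a module $\bM(X)$ in ind-complexes.

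\begin{theorem}\label{thm:B}
(Theorem~\ref{thm:whole}, Corollary~\ref{cor:generic}) Let $\cA$ be any universal factorization algebra. Let $X_q$ be sewn from a possibly disconnected curve $X$, and write $\HH(\bZ,\bM(X))=\fcolim_\alpha C_\alpha$, with $C_\alpha$ complexes of $k[q]$-modules. Then
\[
\int^+_{X_q}\cA\ \simeq\ \colim_\alpha\ \RHom_{k[q]}\bigl(k[q^{\pm1}]/qk[q],\ C_\alpha\bigr),
\]
with no completion on the left. Inverting $q$ gives the chiral homology of the generic fiber. The same holds over a smooth base and for any number of nodes. In particular, the chiral homology of the generic curve of genus $g\geq 2$ is computed from $\bZ$ and the module of the three-pointed line.
\end{theorem}

For a rational theory the classical sewing theorem says more, namely that the family is formally constant. This is the form of sewing envisaged in~\cite{N1,N2}. It is false in this generality.

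\begin{theorem}\label{thm:C}
(Theorem~\ref{thm:example}) There is a quasi-conformal vertex algebra with the following property. For any smooth pointed curves $X,Y$ of positive genus and all large $N$, the chiral homology of $X\#_qY$ modulo $q^{N+1}$ is not isomorphic to $\bigl(\int^+_{X\cup Y}\cA\bigr)\otimes k[q]/q^{N+1}$.
\end{theorem}

Proposition~\ref{prop:constant} gives a condition on the algebras $Z_N$ under which the family is formally constant. It involves all the homology of $Z_N$, and we do not know whether for a vertex algebra it suffices to impose it on $H_0$. Our results are algebraic, and we make no claim about convergence for complex $q$.

\subsection{Overview}

In Section~\ref{sec:annuli} we describe how semistable curves are cut and sewn along infinitesimally smoothed nodes, and define the semigroup of formal annuli. In Section~\ref{sec:sewing} we prove Theorem~\ref{thm:A}, by showing that the cyclic bar construction of this semigroup gives a resolution of a structure sheaf. In Section~\ref{sec:smooth} we use a uniform bound from that proof to obtain Theorem~\ref{thm:B}. Section~\ref{sec:constant} treats formal constancy.

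\subsection{Notations and conventions}

Categories of complexes are $\infty$-categories, and tensor products of complexes are derived. For $\IndCoh$ we refer to~\cite{GR}.
\begin{itemize}
\item $k$ is an algebraically closed field of characteristic zero, and $S=\Spec R$ is an affine $k$-scheme of finite type.
\item Prestacks are evaluated on connected affine $k$-schemes of finite type $T=\Spec B$, except for the infinite type stacks of Section~\ref{ss:sheaves}.
\item $\DD_N=\Spec k[t]/t^{N+1}$ and $\DD_\infty=\colim_N\DD_N$. These are semigroups under multiplication.
\item $E_N=\Gamma(\DD_N,\omega)$, with basis $e_0,\dots,e_N$ dual to $1,\dots,t^N$. It is free over $k[t]/t^{N+1}$ on $e_N$. We put $E_\infty=\colim_N E_N\simeq k[t^{\pm1}]/tk[t]$.
\item For a possibly non-unital algebra $Z$ and a bimodule $M$, the Hochschild complex $\HH(Z,M)$ is the colimit of the semisimplicial cyclic bar construction $M\otimes Z^{\otimes\bullet}$. If $M$ has $r$ commuting bimodule structures, $\HH(Z^{\otimes r},M)$ denotes the $r$-fold iterate.
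\end{itemize}

\subsection{Sheaves on the space of multidisks}\label{ss:sheaves}

Let $\cD$ be the prestack $\mathrm{MDisk}_{\Ran}$ of~\cite{N1}, with the empty multidisk adjoined. A $T$-point is a formal multidisk (\'etale locally, the completion of $\bA^1_T$ along a finite flat divisor) with a finite set of $T_\red$-points covering it. The prestack $\cD$ is the colimit of the stacks $\cD_I^{[p]}$, for $I$ a finite set and $p\geq0$. The stack $\cD_I^{[p]}$ classifies multidisks with $p+1$ covering $I$-tuples of $T$-points, all equal over $T_\red$. Write $\iota_I:\cD_I^{[0]}\to\cD$ for the natural map and $\Shv$ for $\IndCoh^!_{\mathrm{ren}}$.

We use the following facts from~\cite[Sections~1.4 and~2.4]{N1}, and their versions for powers of $\cD$.
\begin{enumerate}
\item[(D1)] $\Shv(\cD)$ is the limit under $!$-pullback of the compactly generated categories $\Shv(\cD_I^{[p]})$. Each of these is dual to the ind-completion of the coherent complexes, and $f^!$ is dual to $f_*$. The transition functors have left adjoints satisfying base change. A map $\cY\to\cD$ gives a continuous pullback $\Shv(\cD)\to\IndCoh(\cY)$, which we omit from the notation.
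\item[(D2)] The map $\bA^I\to\cD_I^{[0]}$ is faithfully flat, schematic, quasi-compact and quasi-separated.
\item[(D3)] Pullback along the disjoint union $\sqcup:\cD^2\to\cD$ has a continuous right adjoint.
\end{enumerate}
A \emph{universal factorization algebra} is an object $\cA\in\Shv(\cD)$ with coherently associative and commutative isomorphisms $\sqcup^!\cA\simeq\cA\boxtimes\cA$. Its value on the empty multidisk is $k$. We fix such an $\cA$.

Call $p:\cY\to S$ \emph{pseudo-proper} if it lies in the closure of the proper $S$-schemes under colimits. Then $p^!$ has a left adjoint $p_!$, and we put $\Gamma_c(\cY,\cF)=\Gamma(S,p_!\cF)$. For a proper scheme this is $\RHom(\cO_\cY,\cF)$, and it takes colimits of prestacks to colimits.

Functions on $\cY$ act on $\Gamma_c(\cY,\cF)$, because a map to $\bA^r$ makes $\cY$ pseudo-proper over $S\times\bA^r$. The K\"unneth formula extends from proper schemes by colimits. Hence $\cY\mapsto\Gamma_c(\cY,\cA)$ is a symmetric monoidal functor on pseudo-proper prestacks over $\cD$, where a product maps to $\cD$ through $\sqcup$.

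\subsection{Relation to previous work}

Integration over semistable modifications, and the use of descent to obtain a bar complex, are due to Nafcha~\cite{N1}. For a vertex algebra, \cite{N2} identifies $H_0\fZ^0_\cA$ with Zhu's algebra and describes the module $H_0\tilde\fZ_\cA$. The nodal limit of chiral homology in genus one was studied earlier by van Ekeren and Heluani~\cite{EH}.

For coinvariants, Damiolini, Gibney and Krashen~\cite{DGK} characterize the smoothing property by the existence of strong identities in the mode transition algebras, and show that it can fail. Proposition~\ref{prop:constant} is modelled on their condition. Zhang~\cite{Zha} shows that nodal and smooth conformal blocks with module insertions can differ for $C_2$-cofinite algebras. These are the closest precedents for Theorem~\ref{thm:C}. Gui and Zhang~\cite{GZ} prove an analytic sewing-factorization theorem for conformal blocks of $C_2$-cofinite algebras. All of these results concern degree zero. A rigid analytic gluing theorem is reported in~\cite[Section~1.5]{N1}, and we have not compared it with Theorem~\ref{thm:B}.

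Our semigroup is an infinitesimal relative of the Segal--Neretin semigroup of annuli~\cite{Seg}. Another algebraic version of gluing along boundaries is given in~\cite{Vai}. The local models are those of Li~\cite{Li} and of~\cite{ACFW}. The matrix form of $Z_N$ was suggested by the higher Zhu algebras~\cite{DLM}, the bimodules of~\cite{DJ} and Huang's algebras $A^N(V)$~\cite{Hua}. We neither use nor prove a comparison with them.

\section{Moduli spaces of formal annuli}\label{sec:annuli}

\subsection{Semistable modifications}

\begin{definition}
A \emph{bordered curve} $X/S$ is a finite disjoint union of families of stable pointed curves, with formal coordinates at some of the marked points. These are the \emph{boundary points}, and the other marked points are punctures. A \emph{modification} of $X_T$ is a semistable pointed curve $X'/T$ with an identification $\rho:X'\to X_T$ of $X_T$ as its stabilization. Let $\fM(X)\to S$ be the stack of modifications. A \emph{chain} is a semistable curve of genus zero with two marked points $0,\infty$.
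\end{definition}

\begin{construction}\label{con:W}
For a word $\mathbf t=(t_0,\dots,t_m)$ of elements of $B$, let $W(\mathbf t)$ be glued from the schemes
\[
U_j=\Spec B[u_j,v_j]/(u_jv_j-t_j)
\]
by the rule $u_{j+1}=v_j^{-1}$. It maps properly to the node $zw=t_0\cdots t_m$ by
\begin{equation}\label{eq:zw}
z=t_0\cdots t_{j-1}\,u_j,\qquad w=t_{j+1}\cdots t_m\,v_j\qquad\text{on }U_j .
\end{equation}
We may \emph{cap} it on the right with $\Spec B[u_{m+1}]$, or on the left with $\Spec B[v_{-1}]$, marking the origin of the cap. With a right cap it is a modification of the $z$-line at the origin. With two caps it is a chain. For the empty word, these two curves are $\bA^1$ and $\PP^1$.
\end{construction}

The following description is standard~\cite{Li,ACFW}.

\begin{lemma}\label{lem:charts}
The stack $\fM(X)$ has a smooth cover by \emph{charts} of the following kind. A chart is open in a fiber product, over an \'etale $S$-scheme, of a scheme $\{t_0\cdots t_m=q\}$ for each node $zw=q$ and an affine space for each marked point. The modification over a chart is given by Construction~\ref{con:W} at each node and marked point, in any prescribed coordinates. In particular, $\fM(X)$ is flat over $S$. Likewise, the twice capped curves give a smooth cover of the stack of chains.
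\end{lemma}

\begin{proof}
By base change we may assume that $S$ is \'etale over the moduli of stable curves. The parameters $q$ of the nodes are then part of a coordinate system $(q,s)$, and the chart has coordinates $(t,s)$. At $t=0$, the letters $t$ smooth the nodes of the modification independently. The coordinates $s$ give all its locally trivial deformations, since a line with two special points has no moduli. So the family is versal there. The same argument applies to chains.

A change of coordinates at a node which preserves the branches has the form $(z,w)\mapsto(\lambda z,\lambda'w)$, with $\lambda,\lambda'$ units and $\lambda\lambda'$ in the base ring~\cite[Section~2]{Kat}. After rescaling $t_0$, it lifts to $W(\mathbf t)$ through the action $(u_j,v_j)\mapsto(\lambda u_j,\lambda^{-1}v_j)$. The same action lifts a change of coordinate at a marked point.
\end{proof}

A \emph{linear structure} at a smooth section is a relative $1$-form on its formal neighborhood with a simple pole of residue one. Locally on $T$ it equals $du/u$ for a formal coordinate $u$, unique up to a unit of $B$. We call such a coordinate linear.

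Pullback by $\rho$ identifies the logarithmic dualizing sheaves. So the form $dz/z$ at a boundary point $x$ gives a linear structure at the corresponding point of every modification, which we still denote by $x$. A chain has linear structures at both ends, given by its global logarithmic forms. In a chart, all these forms are, up to sign,
\[
\eta=du_j/u_j=-dv_j/v_j .
\]
In particular the coordinates on the caps are linear.

We also have canonical maps
\[
\kappa_x=dz\circ d\rho:T_xX'\to\cO_T,\qquad \kappa:T_0C\otimes T_\infty C\to\cO_T
\]
for a modification $X'$ and a chain $C$. On a smooth chain, $\kappa=du\otimes d(1/u)$, where $u$ is any coordinate with divisor $0-\infty$. In a chart, both maps are multiplication by the product of the letters. This shows that $\kappa$ extends uniquely over the smooth stack of all chains.

\subsection{Sewing and cutting}

\begin{construction}
Let $a,b$ be disjoint smooth sections of a nodal curve $C/T$, with linear structures. A \emph{parameter of order $N$} is a section $\tau$ of $T_aC\otimes T_bC$ with $\tau^{N+1}=0$. Locally choose linear coordinates $u,v$ and write $\tau=t\,\partial_u\otimes\partial_v$. The sewn curve has underlying space $C/(a\sim b)$ and agrees with $C$ away from the new node. Its functions near the node are the functions on a punctured neighborhood whose Laurent expansions lie in the subring
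\[
B[[u,v]]/(uv-t)\subset B((u))\times B((v)),\qquad u\mapsto(u,t/v),\quad v\mapsto(t/u,v).
\]
This subring does not depend on the linear coordinates.

Sewings at disjoint pairs of sections commute. The isomorphisms expressing this are the identity away from the new nodes. They are therefore unique, and satisfy all coherence conditions.
\end{construction}

Fix $N<\infty$ and boundary points $x,y$ of $X$, with coordinates $z,w$. Sewing with the parameter $q\,\partial_z\otimes\partial_w$ gives a bordered curve $X^\#$ over $S\times\DD_N$.

Let $X''$ be a modification of $X^\#_T$. Consider a $T_\red$-point of its singular locus lying over the sewn node. In a chart, it is the origin of some $U_j$ with $t_j$ nilpotent. We call it a \emph{neck} if $t_j^{N+1}=0$. This does not depend on the chart, since $\{t_j=0\}$ is the image in $T$ of that branch of the singular locus. As $T$ is connected, the necks are linearly ordered from $x$ to $y$.

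\begin{proposition}\label{prop:cut}
For $\ell\geq0$ and $T\to S$, sewing is an equivalence between the groupoids of the following data:
\begin{enumerate}
\item[(a)] a modification $X'$ of $X_T$, chains $C_1,\dots,C_\ell$, and parameters $\tau_0,\dots,\tau_\ell$ of order $N$ for the pairs $(x,0_1),(\infty_1,0_2),\dots,(\infty_\ell,y)$;
\item[(b)] a point $q\in\DD_N(T)$, a modification $X''$ of $X^\#_T$, and necks $\nu_0<\dots<\nu_\ell$.
\end{enumerate}
Here $q$ is the image of $\tau_0\otimes\dots\otimes\tau_\ell$ under $\kappa_x\otimes\kappa\otimes\dots\otimes\kappa\otimes\kappa_y$.

Likewise, sewing a chain to a modification at a boundary point gives a modification, and sewing two chains gives a chain. All these operations preserve the linear structures at the remaining points. In charts they concatenate the words, with the sewing parameters inserted between them and the word at $y$ read backwards.
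\end{proposition}

\begin{proof}
We first work in a chart. If $t_j$ is nilpotent, then $U_j$ is obtained by sewing $\Spec B[u_j]$ to $\Spec B[v_j]$ with parameter $t_j$. Hence, given necks $j_0<\dots<j_\ell$, the curve $W(\mathbf t)$ is sewn from the capped curves of the subwords into which these necks divide $\mathbf t$.

The modification $X''$ is glued from its part over $X\setminus\{x,y\}$ and the base change of $W(\mathbf t)$ to $B[[z,w]]/(zw-q)$. Here we use formal gluing: a noetherian scheme is the pushout of the complement of a closed subscheme and a flat neighborhood of that subscheme, along their fiber product~\cite{HR}.

By~\eqref{eq:zw}, the function $w$ is nilpotent to the left of the first neck. There the base change agrees with the base change from $B[z]$ to $B[[z]]$. The symmetric statement holds to the right of the last neck. Between the necks both $z$ and $w$ are nilpotent, and the base change does nothing. So the complement of the necks in $X''$ has the same gluing data as the complement of the sewn points in $X'\sqcup C_1\sqcup\dots\sqcup C_\ell$. The completed rings at the necks also agree. Thus sewing is concatenation of words. The same computation with caps treats the other two operations, and the form $\eta$ shows that linear structures are preserved.

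Next we remove the charts. Two contractions of a semistable curve onto the same stable curve differ by an automorphism of the target. If they agree over the complement of $x$ and $y$, they are equal, since this complement is schematically dense. So the contractions found in charts glue, and sewing is a functor from (a) to (b).

For the inverse, consider the derivation dual to $\rho^*(dz/z)$. It acts on the completed ring $B[[u_j,v_j]]/(u_jv_j-t_j)$ of a neck as $u_j\partial_{u_j}-v_j\partial_{v_j}$. Its eigenspaces for the eigenvalues $1$ and $-1$ are $Bu_j$ and $Bv_j$. Hence the operation of removing the neck, gluing in the disks with rings $B[[u_j]]$ and $B[[v_j]]$, and recording $t_j\,\partial_{u_j}\otimes\partial_{v_j}$ is independent of the chart. By the computation above it produces data (a), and it is inverse to sewing.
\end{proof}

\subsection{The semigroup of formal annuli}

A \emph{configuration} on a modification is a finite, possibly empty, set of $T_\red$-points of its smooth unmarked locus which meets every contracted component of every geometric fiber. On a chain, we require it to meet every component. Chains with a configuration form the prestack $\bcM_{0,2,\Ran}$ of~\cite{N1}.

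\begin{definition}\label{def:ann}
Let $N<\infty$. The prestack $\Conf_N(X)$ over $S$ classifies modifications with a configuration and with a tangent vector $\xi_h$ at each boundary point $h$, such that $\xi_h^{N+1}=0$.

The prestack $\Ann_N$ of \emph{formal annuli of order $N$} is the disjoint union of $\DD_N$ and the prestack of chains with a configuration and with tangent vectors $\xi_0,\xi_\infty$ at the ends, such that $\xi_0^{N+1}=0$ and $\xi_\infty^{N+1}=0$. The points of $\DD_N$ are the \emph{empty} annuli.

For $N=\infty$ we take the colimit over $N$.
\end{definition}

We multiply two non-empty annuli by sewing $\infty$ of the first to $0$ of the second with parameter $\xi_\infty\otimes\xi_0'$, keeping the two outer vectors. An empty annulus $s$ acts on the left by scaling $\xi_0$, on the right by scaling $\xi_\infty$, and on empty annuli by multiplication.

By Proposition~\ref{prop:cut}, this makes $\Ann_N$ a semigroup. The same rule gives commuting actions on $\Conf_N(X)$, one at each boundary point. Each is a right or a left action, according to whether the annulus is attached at $0$ or at $\infty$. Completion along the configuration maps all these prestacks to $\cD$. Sewing does not change a curve near its configuration, so the product and the actions lie over $\sqcup$.

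Define the \emph{modulus} $\sigma:\Ann_N\to\DD_N$ to be $\kappa(\xi_0\otimes\xi_\infty)$ on non-empty annuli and the identity on empty ones. Put $\sigma_h=\kappa_h(\xi_h)$ on $\Conf_N(X)$. In a chart, each of these functions is the product of the letters and of the coordinates of the tangent vectors. So they are multiplicative for the product and the actions.

\begin{lemma}\label{lem:proper}
For $N<\infty$, put $\cY=\Conf_N(X)$ and $\cY_I=\cY\times_\cD\cD_I^{[0]}$.
\begin{enumerate}
\item $\cY_I$ is a proper $S$-scheme, flat over $\fM(X)$. The prestack $\cY$ is obtained by colimits from finite flat schemes over the various $\cY_I$.
\item Smooth locally, $\cY_I$ is \'etale over $U\times\bA^I$ for a $k$-scheme $U$, and its map to $\cD_I^{[0]}$ factors through the projection to $\bA^I$.
\end{enumerate}
The analogous statements hold for $\Ann_N$ over $k$.
\end{lemma}

\begin{proof}
Suppose first that $X$ is connected. Forgetting the tangent vectors is a finite flat map from $\cY_I$ to the base change of Hassett's space $\bcM_{g,n,I}\to\bcM_{g,n}$, in which the points of $I$ have small weight~\cite{Has}. This space is an iterated universal curve, so its base change is a proper $S$-scheme. It is also open in the $I$-th power, over $\fM(X)$, of the smooth unmarked locus of the universal modification. This gives flatness. It also gives (2), on choosing a local \'etale coordinate which separates the distinct points of a given configuration.

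For disconnected $X$, take the disjoint union of the fiber products over all ways of distributing $I$ among the components. For non-empty annuli use the Losev--Manin spaces $\bcM_{0,2,I}$.

Finally, $\cY$ is the colimit of the prestacks $\cY\times_\cD\cD_I^{[p]}$. Each of these is the formal neighborhood of a section of a smooth $\cY_I$-scheme, hence a union of finite flat $\cY_I$-schemes.
\end{proof}

So these prestacks are pseudo-proper, and by flatness $p_!$ commutes with base change in $S$. For the universal curve over $\bcM_{g,n}$ with no boundary points, the sheaf $p_!\cA$ is
\[
\int^+_{g,n}\cA=\omega_{\bcM_{g,n}}\oplus\int_{g,n}\cA ,
\]
where the second summand is the sheaf of~\cite[Section~5.1]{N1}. The same pushforward defines $\int^+_{g,n}\cG$ for any $\cG\in\Shv(\cD)$.

\section{Chiral homology of infinitesimal smoothings}\label{sec:sewing}

\subsection{The algebra of formal annuli}

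\begin{definition}\label{def:Z}
For $0\leq N\leq\infty$, let
\[
Z_N=\Gamma_c(\Ann_N,\cA),\qquad M_N(X)=\Gamma_c(\Conf_N(X),\cA).
\]
\end{definition}

Since $\Gamma_c(-,\cA)$ is monoidal, $Z_N$ is an associative algebra, and it acts on $M_N(X)$ at each boundary point. The moduli give operators $\sigma$ on $Z_N$ and $\sigma_h$ on $M_N(X)$.

Let $\pi$ be the projection from the $N$-th infinitesimal neighborhood of the zero section of a line bundle $L$. Then $\pi_*\pi^!\cF=\bigoplus_{a=0}^N\cF\otimes L^a$. This gives the decomposition of $Z_N$ stated in the introduction, and a similar decomposition of $M_N(X)$.

The empty annuli contribute the subalgebra $E_N$. The $e_a$ are orthogonal idempotents, because the coproduct of $t^a$ is $t^a\otimes t^a$. Since empty annuli act by scaling, $e_a$ acts as the projection onto the summand with $L^a$. So for finite $N$, the element $e_0+\dots+e_N$ is a unit for $Z_N$ and its actions, and $Z_N$ is the corner of $Z_\infty$ cut out by this idempotent.

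\begin{remark}
For $N=0$, sewing is the join of~\cite{N1}, so $Z_0=k\oplus\fZ_\cA^0$. The complex $\tilde\fZ_\cA$ of~\cite{N1} is the integral of $\cA$ over the formal deformations of curves $\PP^1\vee C\vee\PP^1$, with rigid outer components and with a configuration on $C$. Cutting at the first and last necks identifies these deformations with the non-empty part of $\Ann_\infty$. Hence $Z_\infty=E_\infty\oplus\tilde\fZ_\cA$.
\end{remark}

\subsection{Descent along the necks}

Fix $N<\infty$ and two boundary points $x,y$. Let $\Ann_N$ act on the right at $x$ and on the left at $y$, and form the cyclic bar construction
\[
\cP_\ell=\Conf_N(X)\times\Ann_N^{\ell}.
\]
A point of $\cP_\ell$ has $\ell+1$ \emph{junctions} between consecutive factors, ordered from $x$ to $y$. The $i$-th face map multiplies at the $i$-th junction. Sewing with parameter $\xi_x\otimes\xi_y$ gives an augmentation
\[
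\cP_\bullet\to\cY:=\Conf_N(X^\#)
\]
over $\cD$. The function $q$ pulls back to $\sigma_x\sigma_y$ times the product of the moduli of the annuli.

\begin{lemma}\label{lem:descent}
Let $Y\to\cY$ be a map from a proper $S$-scheme which is flat over $\fM(X^\#)$. Suppose that each fiber of the modification over $Y$ has at most $d+1$ nodes over the sewn node. For $\cF\in\IndCoh(Y)$, let $Q_n$ be the cone of the map from the $n$-skeleton of $\Gamma_c(\cP_\bullet\times_\cY Y,\cF)$ to $\Gamma_c(Y,\cF)$. Then $Q_n\to Q_{n+1}$ is null for $n\geq d$.
\end{lemma}

\begin{proof}
\emph{Step 1: the fibers of the augmentation.} Each junction determines a neck of the sewn curve. Two consecutive junctions determine the same neck exactly when the annulus between them is empty.

Consider a $T$-point of $\cY$ in a chart with word $(t_0,\dots,t_m)$ at the sewn node. By Proposition~\ref{prop:cut}, a lift of this point to $\cP_\ell$ consists of a sequence $j_0\leq\dots\leq j_\ell$ and, for each $j$ occurring $\mu\geq1$ times, a factorization
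\begin{equation}\label{eq:factor}
t_j=s_0s_1\cdots s_\mu,\qquad s_i^{N+1}=0 .
\end{equation}
Here $s_0$ and $s_\mu$ are the tangent vectors on the two sides of the neck, and the other $s_i$ are empty annuli. The configuration imposes no further data or conditions. Indeed, it is distributed among the pieces in a unique way because $T$ is connected, and it must meet the same components before and after cutting.

Thus $g_\ell:\cP_\ell\times_\cY Y\to Y$ is finite. The coherent sheaves $G^\ell=g_{\ell*}\cO$ form a complex $G$, with differential $\delta$ the alternating sum of the cofaces, and
\[
\Gamma_c(\cP_\ell\times_\cY Y,\cF)=\RHom(G^\ell,\cF).
\]
Let $Y_p\to Y$ be the finite scheme of strictly increasing sequences of $p+1$ necks. The direct images of the sheaves $\cO_{Y_p}$ form a complex $\bar G$ in degrees $0,\dots,d$. There are maps
\[
\cO_Y\to\bar G\to G .
\]
The second is given by pullback to the part of $\cP_p$ where all annuli are non-empty, and by zero elsewhere.

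\emph{Step 2: the complexes in a chart.} Put $O=k[t]/t^{N+1}$, and write $[a_0|\dots|a_\mu]$ for the monomial $s_0^{a_0}\cdots s_\mu^{a_\mu}\in O^{\otimes(\mu+1)}$. Consider the complex
\[
K=\bigl(k[t]\to O^{\otimes2}\to O^{\otimes3}\to\cdots\bigr),
\]
starting in degree zero, with differential
\[
[a_0|\dots|a_\mu]\mapsto\sum_{i=0}^\mu(-1)^i[a_0|\dots|a_i|a_i|\dots|a_\mu].
\]
It is $k[t]$-linear, where $t$ raises every exponent by one. It has the subcomplex $\bar K=(k[t]\to O)$, with $O$ spanned by the monomials $[a|a]$.

A face map multiplies two adjacent factors in~\eqref{eq:factor}. Hence, in a chart, $G$ is the pullback of the part of $K^{\otimes(m+1)}$ in positive degrees, reindexed to start in degree zero. The complex $\bar G$ is obtained in the same way from $\bar K^{\otimes(m+1)}$. In particular, $\bar G\to G$ is a chain map.

\emph{Step 3: $\bar G$ resolves $\cO_Y$.} The complex $\bar K$ is quasi-isomorphic to $t^{N+1}k[t]$. By the K\"unneth formula, the positive part of $\bar K^{\otimes(m+1)}$ is therefore a resolution of
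\[
k[t_0,\dots,t_m]/(t_0\cdots t_m)^{N+1}.
\]
By Lemma~\ref{lem:charts}, a chart of $\fM(X^\#)$ is flat over this ring. Since $Y$ is flat over $\fM(X^\#)$, the claim follows.

\emph{Step 4: $\bar G\to G$ is an $\cO_Y$-linear homotopy equivalence.} Filter both complexes by the number of distinct necks. The filtrations are finite and termwise split. On the graded piece with $p+1$ necks, our map is, up to shift, the direct image from $Y_p$ of a tensor product of $p+1$ maps. In a chart, each of these is pulled back from
\[
O\longrightarrow\bigl(O^{\otimes2}\to O^{\otimes3}\to\cdots\bigr).
\]
The cone of this last map is contracted by
\[
h[a_0|a_1|\dots|a_\mu]=
\begin{cases}[a_1|\dots|a_\mu]&\text{if }a_0=a_1,\\ 0&\text{otherwise.}\end{cases}
\]
Indeed, in $h\delta+\delta h$ the term $i=0$ of $h\delta$ is the identity, and the other terms cancel in pairs.

The operator $h$ is $O$-linear, and it preserves the first and last exponents. A change of chart rescales the two linear coordinates at a neck, and so rescales only $s_0$ and $s_\mu$. Hence $h$ is globally defined on $Y_p$. So the cone of $\bar G\to G$ has a finite termwise split filtration with contractible quotients, and is contractible.

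\emph{Step 5: conclusion.} The $n$-skeleton is $\RHom(G^{\leq n},\cF)$, where $G^{\leq n}$ is the stupid truncation. By Steps 3 and 4, $G$ resolves $\cO_Y$. So the cone of $\cO_Y\to G^{\leq n}$ is $\delta(G^n)[-n]$, and the map $Q_n\to Q_{n+1}$ is induced by the class of the extension
\[
0\to\delta(G^n)\to G^{n+1}\to\delta(G^{n+1})\to0 .
\]
For $n\geq d$ we have $\bar G^{n+1}=0$. By Step 4, the identity of $G^{n+1}$ then has the form $\delta H+H\delta$, and $\delta H$ splits the extension.
\end{proof}

\subsection{Sewing formula}

Now fix $r$ disjoint pairs $(x_i,y_i)$ of boundary points. Let $X^\#$ be the curve over $S\times\DD_N^r$ obtained by sewing all of them, and write $R[q]=R[q_1,\dots,q_r]$. For $N=\infty$, we understand $\Conf_N(X^\#)$ as the colimit over finite $N$. The variable $q_i$ acts on $\HH(Z_N^{\otimes r},M_N(X))$ by applying $\sigma_{x_i}\sigma_{y_i}$ to $M_N(X)$ and, simultaneously, $\sigma$ to every copy of $Z_N$ in the $i$-th bar construction.

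\begin{theorem}\label{thm:sewing}
For every universal factorization algebra $\cA$, every bordered curve $X/S$ and every $0\leq N\leq\infty$, sewing induces an isomorphism of complexes of $R[q]$-modules
\[
\HH\bigl(Z_N^{\otimes r},M_N(X)\bigr)\xrightarrow{\ \sim\ }M_N(X^\#).
\]
It is compatible with increasing $N$ and with the actions at the remaining boundary points.
\end{theorem}

\begin{proof}
The map is obtained by applying $\Gamma_c(-,\cA)$ to the augmented $r$-fold cyclic bar construction of $\Conf_N(X)$. This construction lies over $S\times\bA^r$ and is equivariant at the remaining boundary points, which gives the linearity and the compatibilities.

To see that the map is an isomorphism, we may assume $N<\infty$. We may also assume $r=1$, since $S$ is arbitrary and the pairs can be sewn one at a time.

Consider the pseudo-proper $\cY'\to\cY=\Conf_N(X^\#)$ for which
\[
\colim\Gamma_c(\cP_\bullet\times_\cY\cY',\cA)\to\Gamma_c(\cY',\cA)
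\]
is an isomorphism. This class is closed under colimits, because colimits of prestacks commute with base change. It contains every finite flat scheme over $\cY_I$, by Lemma~\ref{lem:descent}. Here we may take $d=|I|$, as each contracted component carries a point of $I$. By Lemma~\ref{lem:proper}, the class contains $\cY$.
\end{proof}

Suppose that $S$ is smooth, that no boundary points remain, and that $X^\#$ is connected of type $(g,n)$. By Grothendieck's existence theorem, the curves $X^\#$ for all $N$ come from a stable curve $X_q$, classified by a map $f:\Spec R[[q]]\to\bcM_{g,n}$. For $\cG\in\Shv(\cD)$ put
\[
\int^+_{X_q}\cG=f^*\Bigl(\omega_{\bcM_{g,n}}^{-1}\otimes\int^+_{g,n}\cG\Bigr)\in\Mod(R[[q]]).
\]
The twist only converts $!$-fibers into $*$-fibers. Base change gives
\begin{equation}\label{eq:bc}
\Gamma_c\bigl(\Conf_N(X^\#),\cG\bigr)\simeq\Bigl(\int^+_{X_q}\cG\Bigr)\underset{R[[q]]}{\otimes}\Omega_N,
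\qquad \Omega_N=\Gamma(S,\omega_S)\otimes E_N^{\otimes r}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For $R=k$ and $r=1$ we have $\Omega_N\simeq k[q]/q^{N+1}$. So (2) follows from Theorem~\ref{thm:sewing} and~\eqref{eq:bc}. For (1), apply the same argument to $X\sqcup Y$. We have $M_N(X\sqcup Y)=M_N(X)\otimes M_N(Y)$, and the cyclic bar construction of this bimodule is the two-sided bar construction.
\end{proof}

\begin{remark}
The bar construction is the disjoint union of the part where all configurations are empty and its complement. The corresponding complementary summand of the Hochschild complex computes $\int\cA$ without the superscript $+$. The same applies in the next section.
\end{remark}

\section{Chiral homology of the smooth fibers}\label{sec:smooth}

In this section $S$ is smooth, and $X_q$ is as in~\eqref{eq:bc}.

\subsection{Compact sheaves}

\begin{lemma}\label{lem:compact}
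\leavevmode
\begin{enumerate}
\item $\Shv(\cD)$ is compactly generated by the objects $\iota_{I!}\cE$, with $\cE$ compact in $\Shv(\cD_I^{[0]})$. If $\cY$ is a product of the prestacks of Definition~\ref{def:ann}, then
\[
\Gamma_c(\cY,\iota_{I!}\cE)\simeq\Gamma_c\bigl(\cY\times_\cD\cD_I^{[0]},\cE\bigr),
\]
naturally in $\cY$.
\item The functors $\sqcup^!$ and $\boxtimes$ preserve compact objects.
\item If $\cG\in\Shv(\cD)$ is compact, then $\int^+_{g,n}\cG$ is a perfect complex.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (D1), $\Shv(\cD)$ is also the colimit of the categories $\Shv(\cD_I^{[p]})$ along the left adjoints. So the functors $\iota_I^!$ have left adjoints. They are continuous and jointly conservative, which gives the generators.

The diagram $\cY\times_\cD\cD_I^{[p]}$ is Cartesian over the diagram $\cD_I^{[p]}$, and it is flat over it by Lemma~\ref{lem:proper}(2) and (D2). By base change, pullback commutes with the left adjoints of the transition functors. It therefore commutes with the functors $\iota_{I!}$ into the colimit, which gives the formula.

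(2) For $\sqcup^!$ this follows from (D3). For $\boxtimes$ we have $\iota_{I!}\cE\boxtimes\iota_{J!}\cE'=(\iota_I\times\iota_J)_!(\cE\boxtimes\cE')$, and exterior products of coherent complexes are coherent.

(3) We may assume $\cG=\iota_{I!}\cE$. By the base change in (1), $\int^+_{g,n}\cG$ is the direct image of the pullback of $\cE$ along the proper map $\bcM_{g,n,I}\to\bcM_{g,n}$.

Let $\pi$ be the flat map in (D2). The functor $\pi_*$ has the left adjoint $\pi^*$, so its dual $\pi^!$ has a continuous right adjoint. Hence $\pi^!\cE$ is compact, that is, coherent on $\bA^I$. By Lemma~\ref{lem:proper}(2), the pullback of $\cE$ to $\bcM_{g,n,I}$ is coherent. So its direct image is coherent, and it is perfect because $\bcM_{g,n}$ is smooth.
\end{proof}

\begin{definition}
For a pseudo-proper prestack $\cY$ over $\cD$, let
\[
\bG_c(\cY)=\fcolim_{\cG\to\cA}\ \Gamma_c(\cY,\cG)\in\Ind(\Vect),
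\]
where $\cG$ runs over the filtered category of compact objects mapping to $\cA$. A ring $\Lambda$ of functions on $\cY$ lifts this object to $\Ind(\Mod(\Lambda))$. Put
\[
\bZ=\bG_c(\Ann_\infty),\qquad \bM(X)=\bG_c(\Conf_\infty(X)).
\]
\end{definition}

In other words, we restrict $\Gamma_c(\cY,-)$ to compact objects and apply its ind-extension to $\cA$. By Lemma~\ref{lem:compact}(2), the functors $\sqcup^!$ and $\boxtimes$ are also ind-extensions. So the K\"unneth formula and the isomorphisms $\sqcup^!\cA\simeq\cA\boxtimes\cA$ make $\bG_c$ symmetric monoidal. Thus $\bZ$ is an algebra acting on $\bM(X)$. The moduli make $\HH(\bZ^{\otimes r},\bM(X))$ an object of $\Ind(\Mod(R[q]))$, as before.

\begin{proposition}\label{prop:ind}
Sewing induces an isomorphism in $\Ind(\Mod(R[q]))$
\[
\HH\bigl(\bZ^{\otimes r},\bM(X)\bigr)\xrightarrow{\ \sim\ }\bG_c\bigl(\Conf_\infty(X^\#)\bigr).
\]
\end{proposition}

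\begin{proof}
An ind-object is zero exactly when each of its terms admits a null transition map. The ring $R[q]$ has finite global dimension, say $c$. A composite of $c+1$ maps of complexes which are zero on homology is then null~\cite[Section~8]{Chr}. So $\Ind(\Mod(R[q]))\to\Ind(\Vect)$ is conservative, and we may work in $\Ind(\Vect)$.

There we can sew one pair at a time. Each step concerns an augmented bar construction $\cP_\bullet\to\cY$ which is the colimit over finite $N$ of those in Lemma~\ref{lem:descent}, with bases of the form $S\times\DD_N^j$.

For $\cG$ compact, let $Q_n(\cG)$ be the cone of the map from the $n$-skeleton of $\Gamma_c(\cP_\bullet,\cG)$ to $\Gamma_c(\cY,\cG)$. The cone we must show to vanish is
\[
\fcolim_{\cG\to\cA}\ \fcolim_n\ Q_n(\cG).
\]
The $\cG$ with $\fcolim_nQ_n(\cG)=0$ form a thick subcategory, so it suffices to treat $\cG=\iota_{I!}\cE$.

By Lemma~\ref{lem:compact}(1), $Q_n(\cG)$ is then the colimit over $N$ of the cones of Lemma~\ref{lem:descent}, taken with $Y=\cY_I$ and $\cF=\cE$. That lemma applies with $d=|I|$, which does not depend on $N$. Hence for $n\geq|I|$ the map $Q_n(\cG)\to Q_{n+1}(\cG)$ is zero on homology, and so it is null in $\Vect$.
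\end{proof}

\subsection{Sewing over the whole base}

Let $\Omega=\Omega_\infty$ be as in~\eqref{eq:bc}. The $k[q]$-module $E_\infty^{\otimes r}$ is the injective hull of $k$, and $R\otimes E_\infty^{\otimes r}$ is a direct sum of copies of it. Since $\omega_S$ is invertible, we get
\[
\RHom_{R[q]}(\Omega,\Omega)=\lim_N\operatorname{Hom}_{k[q]}\bigl(E_N^{\otimes r},R\otimes E_\infty^{\otimes r}\bigr)=R[[q]].
\]
Define a functor $\bT:\Ind(\Mod(R[q]))\to\Mod(R[[q]])$ by
\[
\bT\bigl(\fcolim_\alpha C_\alpha\bigr)=\colim_\alpha\RHom_{R[q]}(\Omega,C_\alpha).
\]

\begin{theorem}\label{thm:whole}
For every universal factorization algebra $\cA$, there is a canonical isomorphism of complexes of $R[[q]]$-modules
\[
\int^+_{X_q}\cA\ \simeq\ \bT\,\HH\bigl(\bZ^{\otimes r},\bM(X)\bigr).
\]
\end{theorem}

\begin{proof}
The unit map
\[
P\to\RHom_{R[q]}\bigl(\Omega,P\otimes_{R[[q]]}\Omega\bigr)
\]
is an isomorphism for $P=R[[q]]$, and hence for every perfect complex $P$. By Lemma~\ref{lem:compact}(3), this applies to $P=\int^+_{X_q}\cG$ with $\cG$ compact. Proposition~\ref{prop:ind} and~\eqref{eq:bc} now give
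\begin{align*}
\bT\,\HH\bigl(\bZ^{\otimes r},\bM(X)\bigr)
&\simeq\colim_{\cG\to\cA}\RHom_{R[q]}\Bigl(\Omega,\Bigl(\int^+_{X_q}\cG\Bigr)\otimes_{R[[q]]}\Omega\Bigr)\\
&\simeq\colim_{\cG\to\cA}\int^+_{X_q}\cG .
\end{align*}
The last colimit is $\int^+_{X_q}\cA$, because integration is continuous and $\Shv(\cD)$ is compactly generated.
\end{proof}

\begin{corollary}\label{cor:generic}
Let $g\geq2$, and let $\mathbf P=\bM(\PP^1;0,1,\infty)$ for some choice of coordinates at the three points. Fix a connected trivalent graph of genus $g$, and let $F$ be the fraction field of $k[[q_1,\dots,q_{3g-3}]]$. Let $C/F$ be the curve obtained by sewing $2g-2$ three-pointed lines along the graph. Then $C$ is smooth, its moduli point is the generic point of $\mathcal M_g$, and
\[
\int^+_C\cA\ \simeq\ F\underset{k[[q]]}{\otimes}\bT\,\HH\bigl(\bZ^{\otimes(3g-3)},\mathbf P^{\otimes(2g-2)}\bigr).
\]
\end{corollary}

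\begin{proof}
The $q_i$ smooth the $3g-3$ nodes independently, so they are formal coordinates on $\bcM_g$ at the totally degenerate curve. This gives the first two assertions. The formula is Theorem~\ref{thm:whole}, together with the monoidality of $\bG_c$.
\end{proof}

\section{Formal constancy}\label{sec:constant}

Let $S=\Spec k$ and $r=1$, and let $X_0$ be the nodal fiber of $X_q$. We call the family \emph{formally constant} if for every $N$ there is a $k[q]$-linear isomorphism
\[
\Bigl(\int^+_{X_q}\cA\Bigr)\otimes_{k[[q]]}k[q]/q^{N+1}\simeq\Bigl(\int^+_{X_0}\cA\Bigr)\otimes_k k[q]/q^{N+1}.
\]

\subsection{A sufficient condition}

\begin{proposition}\label{prop:constant}
Suppose that for every finite $N$, the two-sided ideal of the graded ring $H_*Z_N$ generated by $e_0$ has an identity element. Then every family $X_q$ is formally constant.
\end{proposition}

\begin{proof}
The identity element $\epsilon$ of this ideal is a central idempotent of degree zero. Let $Z_N\to Z'$ be the localization at $\epsilon$, which has homology $\epsilon H_*Z_N$~\cite[Section~7.2.3]{HA}. Put $M'=Z'\otimes_{Z_N}M_N(X)\otimes_{Z_N}Z'$, so that $H_*M'=\epsilon H_*M_N(X)\epsilon$.

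The idempotent $e_0$ generates $H_*Z'$ as a two-sided ideal. The corners it cuts out of $H_*Z'$ and $H_*M'$ are $H_*Z_0$ and $H_*M_0(X)$. By Morita invariance of Hochschild homology, the composite
\[
\HH(Z_0,M_0(X))\to\HH(Z_N,M_N(X))\to\HH(Z',M')
\]
is an isomorphism on the second page of the skeletal spectral sequences. So it is an isomorphism, and the first map is injective on homology. The same then holds for $N=\infty$.

Put $L=\HH(Z_\infty,M_\infty(X))$. By Theorem~\ref{thm:sewing} and~\eqref{eq:bc}, the complex $\HH(Z_N,M_N(X))$ is the fiber of $q^{N+1}:L\to L$. The injectivity above therefore says that $q$ is surjective on $H_*L$. As $q$ is also locally nilpotent, each $H_iL$ is a direct sum of copies of $E_\infty$. A complex of $k[q]$-modules is isomorphic to its homology, so $L\simeq(\int^+_{X_0}\cA)\otimes_kE_\infty$. Now take the fiber of $q^{N+1}$.
\end{proof}

\subsection{A counterexample}

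Let $V$ be the commutative vertex algebra generated by a primary field $\phi$ of weight one, subject to $\partial^i\phi\cdot\partial^j\phi=0$ for all $i,j\geq0$. Thus
\[
V=k\oplus k[\partial]\phi .
\]
It is quasi-conformal, and it is graded by the number of factors $\phi$, with only degrees $0$ and $1$ occurring.

Its factorization algebra is $\cA=\cV\otimes\omega$. Here the value of $\cV$ on a multidisk is the algebra of functions on the scheme of horizontal sections of $\Spec V$~\cite[Section~3.4]{BD}. Such a section is a relative $1$-form $\gamma(u)\,du$ with
\begin{equation}\label{eq:relation}
\partial_u^i\gamma\cdot\partial_u^j\gamma=0\qquad\text{for all }i,j\geq 0 .
\end{equation}

\begin{theorem}\label{thm:example}
Let $\cA$ be as above, and let $(X,x)$, $(Y,y)$ be smooth connected pointed curves of positive genus. Put $H=H_0\int^+_{X\#_qY}\cA$. For all large $N$, the module $H/q^{N+1}H$ is not free over $k[q]/q^{N+1}$. In particular, the family $X\#_qY$ is not formally constant.
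\end{theorem}

\begin{proof}
The complex $\int^+_{X\#_qY}\cA$ is connective. Indeed, by Lemma~\ref{lem:proper} it is built by colimits from pullbacks of complexes $p_*(\cV\otimes\omega_p)$ with $p$ proper and flat. The functor $p_*(-\otimes\omega_p)$ is left adjoint to the t-exact functor $p^*$, so it preserves connectivity. Hence $H/q^{N+1}H$ is the zeroth chiral homology of the $N$-th order smoothing.

Let $H^{(2)}\subset H$ be the summand of degree two in $\phi$. On a smooth connected proper curve, the zeroth chiral homology is the space of coinvariants~\cite[Section~4.4]{BD}, which is a graded quotient of $V$. Applying this to the geometric generic fiber gives
\[
H^{(2)}[q^{-1}]=0 .
\]

We claim that $H^{(2)}/qH^{(2)}\neq0$. Choose non-zero regular $1$-forms $\alpha$ on $X$ and $\beta$ on $Y$, and extend each by zero to a section of the dualizing sheaf of $C=X\cup Y$. Let $\Lambda=k[\epsilon_1,\epsilon_2]/(\epsilon_1^2,\epsilon_2^2)$. On every modification $\rho:C'\to C_T$, consider the $\Lambda$-valued form
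\[
\gamma=\epsilon_1\rho^*\alpha+\epsilon_2\rho^*\beta .
\]

This form satisfies~\eqref{eq:relation} on the smooth locus. Since $\epsilon_i^2=0$, only products of a derivative of $\rho^*\alpha$ with a derivative of $\rho^*\beta$ need to be checked. Away from the preimage of the node, one of the two forms vanishes. Near that preimage, write $\rho^*\alpha=a(z)\eta$ and $\rho^*\beta=b(w)\eta$, where $a(0)=b(0)=0$. The derivation dual to $\eta$ is $z\partial_z-w\partial_w$, which preserves the ideals $(z)$ and $(w)$. The products vanish because $zw=0$.

So $\gamma$ defines a map $\cV\to\cO\otimes\Lambda$ on $\Conf_0(C)$. Its coefficient of $\epsilon_1\epsilon_2$ gives a map $\cA\to\omega$, and by adjunction a functional
\[
\lambda:H/qH=H_0\int^+_C\cA\to k ,
\]
which vanishes outside degree two. Choose smooth points $x'\in X$ and $y'\in Y$ of $C$ with $\alpha(x')\neq0$ and $\beta(y')\neq0$. The fiber of $\cA$ at $\{x',y'\}$ is $V\otimes V$, and $\lambda$ sends the class of $\phi\otimes\phi$ to $\alpha(x')\beta(y')\neq0$. This proves the claim.

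Thus there is an element $m\in H$ which is not in $qH$, with $q^Nm=0$ for all large $N$. A free $k[q]/q^{N+1}$-module contains no such element.
\end{proof}

\end{document}
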